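\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\DD}{\mathbb D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title{\textbf{A short proof of global solvability for a chemotaxis-Navier-Stokes system with a free surface}}
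\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\sc Abstract} We give a short proof of Hou's theorem that the chemotaxis-Navier-Stokes system with logarithmic sensitivity, posed in a three-dimensional layer with a free upper surface, has a unique global solution for data near equilibrium. The hypotheses and the regularity are those of the original theorem. We arrange the flattened equations so that the pressure does not enter the nonlinear terms. The result then follows from one energy inequality, applied to the time derivative, to the horizontal derivatives and to the difference of two iterates. No elliptic or parabolic regularity theory is used.
\end{quote}

\section{Introduction}
\textbf{Background and literature review.}
The chemotaxis-Navier-Stokes system of Tuval et al.\ \cite{Tuval} models bacteria which consume oxygen, swim towards it, and set the surrounding water in motion by their weight. On fixed domains it has a large literature. We refer to \cite{DLM} for the whole space, to \cite{W12,W16} for bounded domains and to \cite{PX} for an infinite layer.

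For a layer of pure fluid with a free surface, Beale proved local existence in \cite{B81}, and global existence for small data in the presence of surface tension in \cite{B84}. Energy methods for the problem with surface tension were developed by Coutand and Shkoller \cite{CS} and by Bae \cite{Bae}. Building on these works, Hou \cite{Hou} proved that the coupled system with a free surface has a unique global solution for small data. We know of no other proof of this result.

\medskip\noindent
\textbf{Goals and motivations.}
The proof in \cite{Hou} solves a parabolic system and a Stokes system separately, using elliptic estimates for each, and runs a two-step iteration in the highest norm. The pressure occurs in the nonlinear terms. The iteration therefore has to control the time derivative of the pressure gradient in a dual space, and the nonlinear terms are estimated one at a time. Our goal is a proof in which these steps are not needed.

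Fix $b,\gamma,\sigma,\hat c>0$. The fluid occupies $\Om_t=\{(x,y)\in\R^2\times\R:\ -b<y<\eta(x,t)\}$. The bacterial density $m$, the oxygen concentration $c$, the velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{sys}
\left\{\begin{array}{l}
m_t+u\cdot\na m+\na\cdot(m\na\ln c)=\Delta m,\\
c_t+u\cdot\na c+mc=\Delta c,\\
u_t+u\cdot\na u+\na p+m\na\Phi=\Delta u,\qquad \na\cdot u=0
\end{array}\right.
\end{equation}
in $\Om_t$, with a given potential $\Phi$ and initial data $(m_0,c_0,u_0,\eta_0)$. Let $\na_0$ be the gradient in $x$, let $N=(-\na_0\eta,1)$, and put $(\DD u)_{ij}=\pa_iu_j+\pa_ju_i$. The boundary conditions are
\begin{equation}\label{bc}
\left\{\begin{array}{ll}
(\na m-m\na\ln c)\cdot N=0,\quad c=\hat c,\quad \eta_t=u\cdot N&\text{on }\{y=\eta\},\\[2pt]
(pI-\DD u)N=\Big(\gamma\eta-\sigma\na_0\cdot\dfrac{\na_0\eta}{\sqrt{1+|\na_0\eta|^2}}\Big)N&\text{on }\{y=\eta\},\\[2pt]
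m=0,\quad \pa_3c=0,\quad u=0&\text{on }\{y=-b\}.
\end{array}\right.
\end{equation}
As in \cite{Hou}, we substitute $\tilde c=\ln(\hat c/c)$. The problem becomes
\begin{equation}\label{tsys}
\left\{\begin{array}{l}
m_t+u\cdot\na m=\na\cdot(\na m+m\na\tilde c),\\
\tilde c_t+u\cdot\na\tilde c=\Delta\tilde c+m-|\na\tilde c|^2,\\
u_t+u\cdot\na u+\na p+m\na\Phi=\Delta u,\qquad \na\cdot u=0,
\end{array}\right.
\end{equation}
with initial data $(m_0,\tilde c_0,u_0,\eta_0)$ and
\begin{equation}\label{tbc}
\left\{\begin{array}{ll}
(\na m+m\na\tilde c)\cdot N=0,\quad \tilde c=0,\quad \eta_t=u\cdot N&\text{on }\{y=\eta\},\\[2pt]
(pI-\DD u)N=\Big(\gamma\eta-\sigma\na_0\cdot\dfrac{\na_0\eta}{\sqrt{1+|\na_0\eta|^2}}\Big)N&\text{on }\{y=\eta\},\\[2pt]
m=0,\quad \pa_3\tilde c=0,\quad u=0&\text{on }\{y=-b\}.
\end{array}\right.
\end{equation}

\section{Notation and main results}
\textbf{Notation.}
\begin{itemize}
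\item $\Om=\R^2\times(-b,0)$ has top $\G=\{y=0\}$, identified with $\R^2$, and bottom $S_B=\{y=-b\}$.
\item $\|\cdot\|_k$ is the norm of $H^k=H^k(\Om)$ and $|\cdot|_s$ that of $H^s(\R^2)$. We write $\|\cdot\|_*$ for the norm of the dual space $(H^1)'$ and $(\cdot,\cdot)$ for the inner product of $L^2(\Om)$.
\item $L^rH^k$ stands for $L^r(0,\tau;H^k)$, where $\tau=\infty$ unless stated otherwise.
\item $\Delta_0$ is the Laplacian in $x$. The multipliers $|\na_0|$, $\Lambda$, $\Pi_n$ act in $x$ and have the symbols $|\xi|$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $\mathbf 1_{\{|\xi|\le n\}}$.
\item $\langle\eta,\zeta\rangle=\int_{\R^2}(\gamma\eta\zeta+\sigma\na_0\eta\cdot\na_0\zeta)\,dx$. In this form and in $|\cdot|_s$, a function on $\Om$ stands for its trace on $\G$.
\item For $U=(v,w,h):\Om\to\R^3\times\R\times\R$, we denote by $SU$ the $5\times3$ matrix whose rows are those of $\DD v$, followed by $\na w$ and $\na h$. The divergence of a matrix is taken row by row, and $\bar\na q=(\na q,0,0)\in\R^5$.
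\item Constants $C$ may depend on $b,\gamma,\sigma,\hat c$ and the norms in \eqref{Phi}. They do not depend on $\tau$, nor on the parameter $\ka$ of Section 3 until it is fixed in Section 6.
\end{itemize}

\noindent\textbf{Standard facts.}
We use the embeddings $H^1\subset L^r$ for $2\le r\le6$, $L^{3/2}\subset(H^1)'$ and $H^2\subset C_b(\overline\Om)$, and the inequalities
\[
\|g_1g_2\|_k\le C\|g_1\|_2\|g_2\|_k\quad(k=0,1,2),\qquad |g|_{k-1/2}\le C\|g\|_k\quad(k\ge1).
\]
If $A$ is smooth near $0$ and $\|g\|_2$ is small, then $\|A(g)-A(0)\|_2\le C\|g\|_2$. Korn's inequality states that $\|v\|_1\le C\|\DD v\|_0$ if $v\in H^1$ vanishes on $S_B$ \cite[Lemma 2.7]{B81}. Finally, by \cite[Chapter 1, Theorem 3.1]{LM}, for $k=0,1,2$,
\begin{equation}\label{LM}
g\in L^2H^{k+1},\quad g_t\in L^2H^{k-1}\quad\Longrightarrow\quad g\text{ is continuous in time with values in }H^k,
\end{equation}
where $H^{-1}$ means $(H^1)'$. For $\tau=\infty$, the two norms on the left control $\|g\|_{L^\infty H^k}$. In the same way, $\eta\in L^2H^{7/2}(\R^2)$ and $\eta_t\in L^2H^{5/2}(\R^2)$ imply continuity in $H^3(\R^2)$.

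\medskip\noindent
\textbf{Compatibility conditions.} With $N_0=(-\na_0\eta_0,1)$, we require that
\begin{equation}\label{comp}
\left\{\begin{array}{ll}
\na\cdot u_0=0&\text{in }\Om_0,\\
(\DD u_0)N_0\text{ is parallel to }N_0,\quad(\na m_0+m_0\na\tilde c_0)\cdot N_0=0,\quad\tilde c_0=0&\text{on }\{y=\eta_0\},\\
m_0=0,\quad\pa_3\tilde c_0=0,\quad u_0=0&\text{on }S_B.
\end{array}\right.
\end{equation}
The data and the solution are measured by
\begin{align*}
\cN_0={}&\|m_0\|_{H^2(\Om_0)}+\|\tilde c_0\|_{H^2(\Om_0)}+\|u_0\|_{H^2(\Om_0)}+|\eta_0|_3,\\
\cN(m,\tilde c,u,p,\eta)={}&\esssup_{t>0}\big(\|(m,\tilde c,u)\|_{H^2(\Om_t)}+\|\na p\|_{L^2(\Om_t)}+|\eta|_3\big)^2\\
&+\int_0^\infty\big(\|(m,\tilde c,u)\|_{H^3(\Om_t)}+\|\na p\|_{H^1(\Om_t)}+|\na_0\eta|_{5/2}\big)^2\,dt.
\end{align*}
Derivatives are weak derivatives, and initial and boundary values are traces. The following two theorems are due to Hou \cite[Theorems 2.1 and 2.2]{Hou}.

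\begin{theorem}\label{t1}
Assume that
\begin{equation}\label{Phi}
\na\Phi,\ \na^2\Phi\in L^\infty(0,\infty;L^\infty(\R^3)),\qquad\na\Phi_t\in L^2(0,\infty;L^2(\R^3)).
\end{equation}
There are $\va_0,C>0$ with the following property. If $m_0,\tilde c_0,u_0\in H^2(\Om_0)$ and $\eta_0\in H^3(\R^2)$ satisfy \eqref{comp} and $\cN_0<\va_0$, then \eqref{tsys}--\eqref{tbc} has a global solution with
\begin{equation}\label{main}
\cN(m,\tilde c,u,p,\eta)\le C\cN_0^2.
\end{equation}
It is the only solution for which the left side of \eqref{main} is finite.
\end{theorem}

\begin{theorem}\label{t2}
Let $m_0\ge0$ and $c_0>0$, and let the hypotheses of Theorem \ref{t1} hold for $\tilde c_0=\ln(\hat c/c_0)$. Then \eqref{sys}--\eqref{bc} has a global solution with $m\ge0$, $c>0$ and
\begin{equation}\label{main2}
\cN(m,c-\hat c,u,p,\eta)\le C\cN_0^2.
\end{equation}
It is the only solution with $c>0$ for which the left side of \eqref{main2} is finite.
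\end{theorem}

\begin{rem}
In \cite{Hou} the right side of \eqref{main2} is $C(\cN_0^2+\cN_0^4+\cN_0^6)e^{C\cN_0}$, which is equivalent to ours for small data.
\end{rem}

\begin{rem}
After flattening by a map $\theta$, the force contains $(\na\Phi)\circ\theta$, which depends on the unknown $\eta$. Under \eqref{Phi} this dependence need not be Lipschitz into $H^1$. It is Lipschitz into $L^2$, and that is all we use. In the iteration of \cite{Hou}, the composed potential is treated as a given function.
\end{rem}

The proof rests on three choices. First, we pull back the velocity as a flux and the momentum equation as a one-form (Section 3 and the Appendix). The pressure then appears only as $\na q$ and drops out of the weak formulation. The price is a symmetric matrix $G$ in front of the time derivative, and we keep $G$ in the linear problem. Second, we treat velocity, bacteria and oxygen as one unknown, and prove for it one energy inequality, which includes a gain of half a derivative for $\eta$. This inequality and a one-dimensional interpolation give the whole linear theory (Section 4). Third, we prove contraction only in the energy norm (Section 5). One pointwise inequality then handles both the time derivatives and the differences of the nonlinear terms. The theorems are deduced in Section 6.

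The individual devices have precedents. The flattening and the transformation of the velocity are Beale's \cite{B84}. The weak formulation with surface tension, and the order of the estimates (time and horizontal derivatives before vertical ones), follow \cite{CS,Bae,Hou}. Guo and Tice use a pressureless Galerkin scheme with variable coefficients and contraction in a lower norm in \cite{GT13}, and they use the vorticity to recover vertical derivatives in \cite{GT10}. Contraction in a lower norm is classical for quasilinear problems \cite{Kato}. Bounding the surface by a suitable test function is an idea found in \cite{GT18,TZ}; the decay of Fourier modes proved in \cite{TZ} is a constant-coefficient counterpart of our Lemma \ref{energy}. Our contribution is to combine these devices so that nothing else is needed.

\section{Reduction to the equilibrium domain}
Extend $\eta$ to $\Om$ by $\psi=\cP\eta:=(1+y/b)e^{y|\na_0|}\eta$. We have $\int_{-b}^0e^{2y|\xi|}dy\le C\langle\xi\rangle^{-1}$, and the symbol of every second derivative of $\psi$ contains a factor of size $|\xi|$. Hence Plancherel's theorem gives
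\begin{equation}\label{ext}
\|\cP\eta\|_k\le C|\eta|_{k-1/2},\qquad\|\na^2\cP\eta\|_k\le C|\na_0\eta|_{k+1/2}\qquad(k\ge0).
\end{equation}
Fix $\rho>0$ small and suppose that $|\eta|_{5/2}\le\rho$. Then $\|\na\psi\|_2\le C\rho$, and $\theta(x,y)=(x,y+\psi)$ is a $C^1$ diffeomorphism of $\Om$ onto $\Om_t$. Put
\[
J=\det d\theta=1+\pa_3\psi,\qquad
K=J(d\theta)^{-1}=\begin{pmatrix}J&0&0\\0&J&0\\-\pa_1\psi&-\pa_2\psi&1\end{pmatrix},\qquad
M=\operatorname{diag}(K^{-1},1,1).
\]
Let $\ka\in(0,1)$ be a parameter. With $W=(u,m/\ka,\tilde c)$, the new unknowns are
\begin{equation}\label{unk}
U=(v,w,h)=M^{-1}(W\circ\theta),\qquad q=p\circ\theta.
\end{equation}
The initial value $U_0$ is defined in the same way. The scaling of $m$ makes the two linear coupling terms in \eqref{tsys} small.

The matrices $(d\theta)^{\pm1}$ and $M^{\pm1}$ are smooth functions of $\na\psi$, so multiplication by them is bounded on $H^k$ for $k\le2$. Since $\na(g\circ\theta)=(d\theta)^T(\na g)\circ\theta$, induction on $k$ and the product rule give
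\begin{equation}\label{equiv}
\begin{gathered}
\|g\circ\theta\|_k\simeq\|g\|_{H^k(\Om_t)}\quad(k\le3),\qquad\|\na q\|_k\simeq\|\na p\|_{H^k(\Om_t)}\quad(k\le1),\\
\|M^{\pm1}g\|_2\le C\|g\|_2,\qquad\|M^{\pm1}g\|_3\le C\big(\|g\|_3+|\na_0\eta|_{5/2}\|g\|_2\big).
\end{gathered}
\end{equation}

The flattened problem has the form
\begin{align}
&GU_t-\dv T+\bar\na q=f\ \text{ in }\Om,\qquad\text{where }T=SU+F,\label{eq}\\
&\na\cdot v=0\ \text{ in }\Om,\qquad h=0\ \text{ on }\G,\qquad v=0,\ w=0\ \text{ on }S_B,\label{ess}\\
&T_{13}=T_{23}=T_{43}=0\ \text{ on }\G,\qquad T_{53}=0\ \text{ on }S_B,\label{nat}\\
&q-T_{33}=\gamma\eta-\sigma\Delta_0\eta\ \text{ on }\G,\label{nor}\\
&\eta_t=v_3\ \text{ on }\G,\qquad(U,\eta)(0)=(U_0,\eta_0).\label{kin}
\end{align}
To describe $G$, $F$ and $f$, we group the unknowns as
\[
Y=(U,\na\psi),\qquad Z=(U,\na U,\psi_t,\na\psi_t,\na^2\psi).
\]
The entries of $Y$ will be uniformly small, and those of $Z$ will be square integrable in time. The next lemma is proved in the Appendix.

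\begin{lemma}\label{flat}
There are functions $A$ and $B$ of $Y$, smooth where $J>0$ and independent of $\ka$, such that $A(Y)$ is a linear map, $A(0)=0$, $B(Y)$ is a bilinear map, and the following holds. Suppose that on $(0,\tau)$
\[
|\eta|_{5/2}\le\rho,\quad\na_0\eta\in L^2H^{5/2}(\R^2),\quad U\in L^\infty H^2\cap L^2H^3,\quad\na q\in L^2H^1.
\]
Then \eqref{tsys}--\eqref{tbc} holds if and only if $U_t\in L^2H^1$ and \eqref{eq}--\eqref{kin} holds with
\begin{equation}\label{str}
G=JM^TM,\qquad F=A(Y)Z,\qquad f=B(Y)[Z,Z]+\ka w\,\Xi,
\end{equation}
where $\Xi=\big(-(d\theta)^T(\na\Phi)\circ\theta,\,0,\,J\big)$. Moreover, \eqref{comp} says that \eqref{ess} and \eqref{nat} hold for the initial data.
\end{lemma}

\section{Solvability of the linear problem}
In this section $G$, $F$ and $f$ are given, so that \eqref{eq}--\eqref{kin} is linear. Let $V$ be the space of all $\vp\in H^1(\Om;\R^5)$ which satisfy the constraints \eqref{ess} and $|\vp_3|_1<\infty$. It is a separable Hilbert space with the norm $(\|\vp\|_1^2+|\vp_3|_1^2)^{1/2}$. For a pair $X=(U,\eta)$ and for the data, set
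\begin{align*}
\|X\|_\cE&=\|U\|_{L^\infty L^2}+\|U\|_{L^2H^1}+\|\eta\|_{L^\infty H^1(\R^2)}+\|\na_0\eta\|_{L^2H^{1/2}(\R^2)},\\
\|X\|_\cX&=\|U\|_{L^\infty H^2}+\|U\|_{L^2H^3}+\|\eta\|_{L^\infty H^3(\R^2)}+\|\na_0\eta\|_{L^2H^{5/2}(\R^2)}+\|U_t\|_{L^2H^1},\\
\|(F,f)\|_\cY&=\|F\|_{L^2H^2}+\|F_t\|_{L^2L^2}+\|f\|_{L^2H^1}+\|f_t\|_{L^2(H^1)'}.
\end{align*}
The space $\cX$ consists of the pairs with $\|X\|_\cX<\infty$, $U(t)\in V$ and $\eta_t=v_3$ on $\G$. We assume that
\begin{equation}\label{G}
G=G^T,\qquad\|G-I\|_{L^\infty H^2}+\|G_t\|_{L^\infty L^2}\le\mu,
\end{equation}
where $\mu>0$ is a sufficiently small constant depending only on $b,\gamma,\sigma$. In particular $\frac12I\le G\le2I$, and $\|G_tg\|_*\le C\mu\|g\|_1$ by H\"older's inequality.

\begin{prop}\label{lin}
Assume \eqref{G}, and let $U_0\in V$ and $D:=\|U_0\|_2+|\eta_0|_3+\|(F,f)\|_\cY<\infty$. Suppose that $T_0=SU_0+F(0)$ satisfies \eqref{nat}. Then \eqref{eq}--\eqref{kin} has a unique solution with $X=(U,\eta)\in\cX$, and
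\[
\|X\|_\cX+\|\na q\|_{L^\infty L^2}+\|\na q\|_{L^2H^1}\le CD.
\]
\end{prop}

Multiplying \eqref{eq} by $\vp\in V$ and integrating by parts, we see that every solution satisfies, for almost every $t$,
\begin{equation}\label{weak}
(GU_t,\vp)+(SU,\na\vp)+\langle\eta,\vp_3\rangle=\ell(\vp)\quad(\vp\in V),\qquad U(t)\in V,\qquad\eta_t=v_3\ \text{ on }\G,
\end{equation}
with $\ell(\vp)=(f,\vp)-(F,\na\vp)$. We first estimate solutions of \eqref{weak}, and then show how to return from \eqref{weak} to \eqref{eq}--\eqref{kin}.

\subsection{The energy inequality}
\begin{lemma}\label{energy}
Let $0<\tau\le\infty$ and assume \eqref{G}. Suppose that $U,U_t\in L^2H^1$ and $\eta,\eta_t\in L^\infty H^1(\R^2)$, and that \eqref{weak} holds on $(0,\tau)$ with some $\ell\in L^2(H^1)'$. Then
\begin{equation}\label{en}
\|(U,\eta)\|_\cE\le C\big(\|U(0)\|_0+|\eta(0)|_1+\|\ell\|_{L^2(H^1)'}\big).
\end{equation}
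The bound for the first three terms of $\|\cdot\|_\cE$ uses only the test function $\vp=U(t)$.
\end{lemma}

\begin{proof}
Taking $\vp=U$ and using $\eta_t=v_3$, we get
\[
\frac12\frac d{dt}\big[(GU,U)+\langle\eta,\eta\rangle\big]+(SU,\na U)=\ell(U)+\frac12(G_tU,U)\le\|\ell\|_*\|U\|_1+C\mu\|U\|_1^2.
\]
By the inequalities of Korn and Poincar\'e,
\[
(SU,\na U)=\tfrac12\|\DD v\|_0^2+\|\na w\|_0^2+\|\na h\|_0^2\ge C^{-1}\|U\|_1^2.
\]
For small $\mu$, integration in time bounds the first three terms of $\|(U,\eta)\|_\cE$.

For the last term, let
\[
\zeta=\Pi_n\eta,\qquad\pi=(1+y/b)\,\cP\Lambda^{-1}\zeta,\qquad\vp=(\na_0\pa_3\pi,\,-\Delta_0\pi,\,0,\,0).
\]
The velocity part of $\vp$ is divergence free, and $\pi=\pa_3\pi=0$ on $S_B$. Thus $\vp\in V$. On $\G$ we have $\vp_3=-\Delta_0\Lambda^{-1}\zeta$, so that
\[
\langle\eta,\vp_3\rangle\ge\min(\gamma,\sigma)\,|\na_0\zeta|_{1/2}^2.
\]
By \eqref{ext}, uniformly in $n$,
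\[
\|\vp\|_1\le C|\na_0\zeta|_{1/2},\qquad\|\vp\|_0\le C|\eta|_{1/2},\qquad\|\vp_t\|_0\le C|v_3|_{1/2}\le C\|U\|_1.
\]
Hence \eqref{weak} gives
\begin{align*}
\frac d{dt}(GU,\vp)+\langle\eta,\vp_3\rangle&=(GU,\vp_t)+(G_tU,\vp)-(SU,\na\vp)+\ell(\vp)\\
&\le C\|U\|_1^2+C\big(\|U\|_1+\|\ell\|_*\big)|\na_0\zeta|_{1/2}.
\end{align*}
Absorb $|\na_0\zeta|_{1/2}$ by Young's inequality and integrate in time. The endpoint terms satisfy $|(GU,\vp)|\le C\|U\|_0|\eta|_1$, which has already been estimated. Letting $n\to\infty$ proves \eqref{en}.
\end{proof}

\subsection{Vertical derivatives and the pressure}
In the next lemma time is fixed.

\begin{lemma}\label{vert}
Let $U\in V$, $\Lambda^2U\in H^1$, $\eta\in H^3(\R^2)$, $F\in H^2$ and $g\in H^1$. Suppose that $T=SU+F$ satisfies
\begin{equation}\label{stat}
(T,\na\vp)+\langle\eta,\vp_3\rangle=(g,\vp)\qquad(\vp\in V).
\end{equation}
Then $\|U\|_3\le C(\|\Lambda^2U\|_1+\|F\|_2+\|g\|_1)$. Moreover, \eqref{nat} holds, and there is a unique $q$ which satisfies $\bar\na q=\dv T+g$ and \eqref{nor}.
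\end{lemma}

\begin{proof}
Put $r=-g-\dv F\in H^1$, so that $\dv T+g=\Delta U-r$. Test functions with compact support in $\Om$ show that $\Delta U_i=r_i$ for $i=4,5$, and that the field $(\Delta v_i-r_i)_{i\le3}$ is curl free. Since $\pa_3v_3=-\pa_1v_1-\pa_2v_2$, it follows that, as distributions,
\begin{align*}
\pa_3^3U_i&=\pa_3r_i-\Delta_0\pa_3U_i&&(i=4,5),\\
\pa_3^3v_i&=\pa_3r_i-\pa_ir_3-\Delta_0\pa_3v_i+\Delta_0\pa_iv_3-\pa_i\pa_3(\pa_1v_1+\pa_2v_2)&&(i=1,2).
\end{align*}
Every third derivative on the right contains at least two horizontal derivatives. So the right sides are bounded in $L^2$ by $C(\|\Lambda^2U\|_1+\|r\|_1)$. Now apply the interpolation inequality
\[
\sum_{j=0}^3\lambda^{3-j}\|z^{(j)}\|_{L^2(-b,0)}\le C\big(\lambda^3\|z\|_{L^2(-b,0)}+\|z'''\|_{L^2(-b,0)}\big)\qquad(\lambda\ge1)
\]
to $z=\hat U_i(\xi,\cdot)$ with $\lambda=\langle\xi\rangle$, square, and integrate in $\xi$. This bounds $\|U_i\|_3$ for $i\ne3$. The same argument then applies to $v_3$, because $\pa_3^3v_3=-\pa_3^2(\pa_1v_1+\pa_2v_2)$.

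The curl-free field above now lies in $H^1$. Hence $\dv T+g=\bar\na q$ for some $q\in H^2_{\rm loc}(\overline\Om)$, unique up to a constant. For $\vp\in V$ with bounded support, integration by parts in \eqref{stat} leaves
\[
\int_\G\big[(Te_3)\cdot\vp+(\gamma\eta-\sigma\Delta_0\eta-q)\vp_3\big]\,dx=\int_{S_B}T_{53}\vp_5\,dx.
\]
Varying $\vp_4$ and $\vp_5$ gives the conditions on $T_{43}$ and $T_{53}$. Next take
\[
\vp=\big(\chi'(y)a(x),\,-\chi(y)\na_0\cdot a(x),\,0,\,0\big),
\]
with $a\in C_c^\infty(\R^2;\R^2)$ and $\chi$ smooth and zero near $-b$. The choice $\chi(0)=0$, $\chi'(0)=1$ gives $T_{13}=T_{23}=0$ on $\G$. The choice $\chi(0)=1$ then shows that $T_{33}+\gamma\eta-\sigma\Delta_0\eta-q$ is constant on $\G$. Exactly one normalization of $q$ makes this constant zero.
\end{proof}

\subsection{Proof of Proposition \ref{lin}}
By the definition of $\ell$ and by \eqref{LM},
\[
\|\ell\|_{L^2(H^1)'}+\|\ell_t\|_{L^2(H^1)'}+\|F\|_{L^\infty H^1}+\|f\|_{L^\infty L^2}\le CD.
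\]

\emph{Step 1: existence and the time derivative.}
Choose increasing finite-dimensional subspaces $V_n\subset V$ which contain $U_0$ and have dense union. We seek $U^n(t)\in V_n$ with $U^n(0)=U_0$, such that $U^n$ and $\eta^n=\eta_0+\int_0^tv^n_3|_\G\,ds$ satisfy \eqref{weak} for $\vp\in V_n$. This is a linear system of ordinary differential equations for $U^n$ and $\int_0^tU^n\,ds$. Its mass matrix is uniformly positive definite and Lipschitz in $t$, and its forcing is locally $H^1$ in $t$. So it has a solution $U^n\in H^2_{\rm loc}([0,\infty);V_n)$.

Put $\pi_0=(T_0)_{33}+\gamma\eta_0-\sigma\Delta_0\eta_0$, where $\eta_0$ is regarded as a function on $\Om$ independent of $y$. Then $\|\pi_0\|_1\le CD$. Since $T_0$ satisfies \eqref{nat}, the equation at $t=0$ reads
\[
(G(0)U^n_t(0),\vp)=(f(0)+\dv T_0,\vp)-\int_\G\pi_0\vp_3\,dx=(f(0)+\dv T_0-\bar\na\pi_0,\vp).
\]
Taking $\vp=U^n_t(0)$ gives $\|U^n_t(0)\|_0\le CD$. Also $|\eta^n_t(0)|_1\le C\|U_0\|_2$.

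The pair $(U^n_t,\eta^n_t)$ satisfies \eqref{weak} for $\vp\in V_n$ with right side $\ell_t-G_tU^n_t$. Apply the last assertion of Lemma \ref{energy} on finite intervals to $(U^n,\eta^n)$ and to $(U^n_t,\eta^n_t)$. The term $\|G_tU^n_t\|_{L^2(H^1)'}\le C\mu\|U^n_t\|_{L^2H^1}$ is absorbed on the left, so the resulting bounds are uniform in $n$ and in the interval. A weak-$*$ limit $(U,\eta)$ then solves \eqref{weak} on $(0,\infty)$, takes the initial data, and satisfies
\begin{equation}\label{s1}
\|(U,U_t)\|_{L^\infty L^2}+\|(U,U_t)\|_{L^2H^1}+\|(\eta,\eta_t)\|_{L^\infty H^1(\R^2)}\le CD.
\end{equation}

\emph{Step 2: horizontal derivatives.}
The operator $L=\Pi_n\Lambda^2$ is bounded and symmetric, commutes with derivatives and traces, and preserves $V$. Test \eqref{weak} with $L\vp$. This shows that $(LU,L\eta)$ satisfies \eqref{weak} with $G$ replaced by $I$ and with right side
\[
\vp\mapsto\big(f+(I-G)U_t,L\vp\big)-(F,\na L\vp).
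\]
The norm of this functional in $(H^1)'$ is at most $C(\|f\|_1+\|U_t\|_1+\|F\|_2)$, uniformly in $n$. By Lemma \ref{energy} and \eqref{s1}, letting $n\to\infty$,
\[
\|(\Lambda^2U,\Lambda^2\eta)\|_\cE\le CD.
\]
This contains both of the required bounds on $\eta$.

\emph{Step 3: conclusion.}
Apply Lemma \ref{vert} for almost every $t$, with $g=f-GU_t$. It gives $\|U\|_{L^2H^3}\le CD$ and a pressure $q$ for which \eqref{eq}--\eqref{kin} holds. By \eqref{LM}, $\|U\|_{L^\infty H^2}\le CD$. The identity $\bar\na q=f+\dv T-GU_t$ and \eqref{s1} now bound $\na q$ in $L^\infty L^2$ and in $L^2H^1$. The pair $(U,\eta)$ is unique by Lemma \ref{energy}, and $q$ is determined by \eqref{eq} and \eqref{nor}.\hfill$\Box$

\section{Approximate solutions of the nonlinear problem}
Let the data satisfy \eqref{comp} and $|\eta_0|_{5/2}\le\rho$. Put $\va=\|U_0\|_2+|\eta_0|_3$ and
\[
\cB=\{X\in\cX:\ X(0)=(U_0,\eta_0),\ \|X\|_\cX\le\ka\}.
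\]
Given $X\in\cB$, compute $G,F,f$ from \eqref{str}, and let $(X^*,q^*)$ be the solution of the linear problem with these coefficients. The approximate solutions will be the iterates of the map $X\mapsto X^*$.

\begin{prop}\label{iter}
There is $C_1\ge1$ such that the following holds for every sufficiently small $\ka$. If $\va\le\ka/(4C_1)$, then $\cB$ is not empty, $X\mapsto X^*$ is a well-defined map of $\cB$ into itself, and for $X,\tilde X\in\cB$,
\begin{gather}
\|X^*\|_\cX+\|\na q^*\|_{L^\infty L^2}+\|\na q^*\|_{L^2H^1}\le C_1\va+\tfrac12\|X\|_\cX,\label{high}\\
\|X^*-\tilde X^*\|_\cE\le\tfrac12\|X-\tilde X\|_\cE.\label{low}
\end{gather}
Furthermore, on any interval $(0,\tau)$ the nonlinear problem \eqref{eq}--\eqref{str} has at most one solution with $\|X\|_\cX\le\ka$.
\end{prop}

\subsection{Estimates of the nonlinear terms}
We write $\de$ for the difference between a quantity computed from $X$ and the same quantity computed from $\tilde X$.

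\begin{lemma}\label{nl}
Let $\ka$ be small and $0<\tau\le\infty$. If $X,\tilde X\in\cX$ have norms at most $\ka$, then
\begin{align}
\|G-I\|_{L^\infty H^2}+\|G_t\|_{L^\infty L^2}&\le C\ka,&\|(F,f)\|_\cY&\le C\ka\|X\|_\cX,\label{nl1}\\
\|\de G\|_{L^\infty L^2}&\le C\|\de X\|_\cE,&\|\de F\|_{L^2L^2}+\|\de f\|_{L^2(H^1)'}&\le C\ka\|\de X\|_\cE.\label{nl2}
\end{align}
\end{lemma}

\begin{proof}
Since $\psi_t=\cP(v_3|_\G)$, we have $\|\psi_t\|_k\le C\|U\|_k$ for $k=1,2,3$ and $\|\psi_{tt}\|_1\le C\|U_t\|_1$. Both $Y$ and $Z$ depend linearly on $X$. Therefore \eqref{ext} gives
\begin{gather}
\|Y\|_{L^\infty H^2}+\|Y_t\|_{L^2H^1}+\|Z\|_{L^\infty H^1}+\|Z\|_{L^2H^2}+\|Z_t\|_{L^2L^2}\le C\|X\|_\cX,\label{YZ}\\
\|\de\psi\|_{L^\infty L^2}+\|\de Y\|_{L^\infty L^2}+\|\de Z\|_{L^2L^2}\le C\|\de X\|_\cE.\label{dYZ}
\end{gather}
The matrix $G$ is a smooth function of $\na\psi$ and equals $I$ at $\na\psi=0$. Thus $|G_t|\le C|Z|$ and $|\de G|\le C|\de Y|$, and the bounds on $G$ follow.

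Let $Q=B(Y)[Z,Z]$. The product inequality gives
\[
\|F\|_2+\|Q\|_1\le C\big(\|Y\|_2+\|Z\|_1\big)\|Z\|_2\le C\ka\|Z\|_2.
\]
Let $\pa$ stand for either $\pa_t$ or $\de$, and put $z=|Z|+|\tilde Z|$. Since $A(0)=0$ and $|Y|+|\tilde Y|\le C\ka$, we have pointwise
\[
|\pa F|\le C\big(z|\pa Y|+\ka|\pa Z|\big),\qquad|\pa Q|\le Cz\big(z|\pa Y|+|\pa Z|\big).
\]
By \eqref{YZ}, $\|z\|_{L^\infty L^6}+\|z\|_{L^2L^\infty}\le C\ka$. Hence
\[
\|\pa F\|_{L^2L^2}+\|\pa Q\|_{L^2L^{3/2}}\le C\|z\,\pa Y\|_{L^2L^2}+C\ka\|\pa Z\|_{L^2L^2}.
\]
In the two cases we use, respectively,
\[
\|zY_t\|_{L^2L^2}\le\|z\|_{L^\infty L^6}\|Y_t\|_{L^2L^3},\qquad\|z\,\de Y\|_{L^2L^2}\le\|z\|_{L^2L^\infty}\|\de Y\|_{L^\infty L^2}.
\]
Together with \eqref{YZ}, \eqref{dYZ} and $L^{3/2}\subset(H^1)'$, this proves the required bounds for $F$ and $Q$.

It remains to treat $\ka w\,\Xi$, which already carries the factor $\ka$. By \eqref{Phi}, $(\na\Phi)\circ\theta$ is bounded in $W^{1,\infty}(\Om)$. Thus $|\Xi|\le C$ and $\|w\,\Xi\|_1\le C\|w\|_1$. The map $(x,y,t)\mapsto(\theta,t)$ is bi-Lipschitz, so the chain rule applies, and
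\[
|\Xi_t|\le C\big(|Z|+|(\na\Phi_t)\circ\theta|\big),\qquad|\de\Xi|\le C\big(|\de Y|+|\de\psi|\big).
\]
In particular $\|\Xi_t\|_{L^2L^2}\le C$. Consequently
\begin{align*}
\|(w\,\Xi)_t\|_{L^2L^2}&\le C\|w_t\|_{L^2L^2}+\|w\|_{L^\infty L^\infty}\|\Xi_t\|_{L^2L^2}\le C\|X\|_\cX,\\
\|\de(w\,\Xi)\|_{L^2L^2}&\le C\|\de w\|_{L^2L^2}+\|w\|_{L^2L^\infty}\|\de\Xi\|_{L^\infty L^2}\le C\|\de X\|_\cE.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Proposition \ref{iter}}
Extend $-SU_0$ boundedly to $H^1(\R^3)$, apply $e^{t(\Delta-1)}$, and restrict to $\Om$. This gives a matrix field $F$ with $SU_0+F(0)=0$ and $\|(F,0)\|_\cY\le C\va$. Proposition \ref{lin}, with this $F$ and with $G=I$, $f=0$, yields an element of $\cX$ which takes the initial data and has norm at most $C_1\va$. So $\cB$ is not empty.

Let $X\in\cB$. For small $\ka$, \eqref{nl1} implies \eqref{G}. The functions $U$ and $\eta$ are continuous in $H^2$ and $H^{5/2}(\R^2)$, so $Y$ and $Z$ are continuous in $H^2$ and $H^1$. Hence $F(0)$ is the value computed from $(U_0,\eta_0)$, and $SU_0+F(0)$ satisfies \eqref{nat} by Lemma \ref{flat}. Proposition \ref{lin} and \eqref{nl1} bound the left side of \eqref{high} by $C_1\va+C\ka\|X\|_\cX$. This proves \eqref{high} for small $\ka$, and shows that $X^*\in\cB$.

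The difference $X^*-\tilde X^*$ has zero initial data. It satisfies \eqref{weak} with the matrix $G$ of $X$ and with
\[
\ell(\vp)=(\de f-\de G\,\tilde U^*_t,\vp)-(\de F,\na\vp).
\]
By \eqref{nl2},
\[
\|\de G\,\tilde U^*_t\|_{L^2L^{3/2}}\le\|\de G\|_{L^\infty L^2}\|\tilde U^*_t\|_{L^2L^6}\le C\ka\|\de X\|_\cE.
\]
Lemma \ref{energy} and \eqref{nl2} now give $\|X^*-\tilde X^*\|_\cE\le C\ka\|\de X\|_\cE$, which proves \eqref{low}. This computation is valid on any interval $(0,\tau)$. Applied there to two solutions, with $X^*=X$ and $\tilde X^*=\tilde X$, it proves the last assertion.\hfill$\Box$

\section{Proofs of Theorems \ref{t1} and \ref{t2}}
\begin{proof}[Proof of Theorem \ref{t1}]
Fix $\ka$ so small that Proposition \ref{iter} holds, that $\ka<\rho$, and that $C\ka\le\frac12$ in \eqref{neg} below. By \eqref{equiv}, $\va\le C\ka^{-1}\cN_0$ when $\cN_0\le\rho$. So $\va\le\ka/(4C_1)$ if $\va_0$ is small.

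\emph{Existence.} Take $X^0\in\cB$ and let $X^{j+1}=(X^j)^*$. By \eqref{low}, the sequence converges in $\|\cdot\|_\cE$ to some $X$. The linear constraints and the initial values pass to the limit, and $\|X\|_\cX\le\ka$ by weak-$*$ lower semicontinuity. Thus $X\in\cB$, and \eqref{low} gives $X^*=X$. With $q=q^*$, we get from \eqref{high}
\begin{equation}\label{fin}
\|X\|_\cX+\|\na q\|_{L^\infty L^2}+\|\na q\|_{L^2H^1}\le2C_1\va\le\ka/2.
\end{equation}
By Lemma \ref{flat}, formula \eqref{unk} defines a solution of \eqref{tsys}--\eqref{tbc}. Estimate \eqref{main} follows from \eqref{fin} and \eqref{equiv}.

\emph{Uniqueness.} Consider a second solution, marked by primes, with the same data and with $\cN$ finite. Suppose that the two solutions differ, and let $t_0\ge0$ be the largest time up to which they agree. Since $u'=0$ on $S_B$,
\[
|u'(x,\eta')|^2\le(b+\eta')\int_{-b}^{\eta'}|\pa_3u'|^2\,dy.
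\]
The kinematic condition therefore gives $\eta'_t\in L^\infty L^2(\R^2)$. As $\eta'$ is bounded in $H^3(\R^2)$, it is continuous in $H^{5/2}(\R^2)$. So $|\eta'|_{5/2}\le\rho$ on $[0,t_1]$ for some finite $t_1>t_0$.

By \eqref{equiv} and Lemma \ref{flat}, the flattened pair $X'$ belongs to $\cX$ on $(0,t_1)$ and solves \eqref{eq}--\eqref{str} there. By \eqref{LM} and its analogue for $\eta'$, it is continuous in $H^2\times H^3(\R^2)$. Hence its $\cX$-norm on $(0,\tau)$ is continuous in $\tau$, and tends to $\va$ as $\tau\to0$. By \eqref{fin}, the limit of this norm as $\tau\downarrow t_0$ is at most $\ka/2$. The norm is thus at most $\ka$ for some $\tau>t_0$. By Proposition \ref{iter} the solutions agree on $(0,\tau)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Take the solution just constructed and put $c=\hat ce^{-\tilde c}>0$. This solves \eqref{sys}--\eqref{bc}. The composition and product inequalities, with $\na e^{-h}=-e^{-h}\na h$, give $\|e^{-h}-1\|_k\le C\|h\|_k$ for $k=2,3$. So \eqref{main2} follows from \eqref{main} and \eqref{equiv}.

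By \eqref{T} and \eqref{f} below, the fourth component of \eqref{eq} is
\[
Jw_t+(v-\psi_te_3)\cdot\na w=\na\cdot\big(J^{-1}KK^T(\na w+w\na h)\big),
\]
with zero flux on $\G$ and $w=0$ on $S_B$. Multiply it by $w_-=\min(w,0)$ and integrate. The matrix $J^{-1}KK^T$ is uniformly close to $I$, so the inequalities of H\"older, Sobolev and Poincar\'e give
\begin{equation}\label{neg}
\frac12\frac d{dt}\int_\Om Jw_-^2+\frac12\|\na w_-\|_0^2\le C\big(\|\psi_t\|_2+\|v\|_2+\|h\|_2\big)\|w_-\|_1^2\le C\ka\|\na w_-\|_0^2,
\end{equation}
with $C$ independent of $\ka$. Since $w_-(0)=0$, we conclude that $w_-=0$. Thus $m\ge0$.

For uniqueness, consider a second solution with $c'>0$ and $\cN$ finite, and define $t_0<t_1$ and $\theta'$ as in the previous proof. The equation for $c'$ and the chain rule \eqref{chain} show that the time derivative of $(c'-\hat c)\circ\theta'$ lies in $L^2(0,t_1;H^1)$. By \eqref{LM}, this function is continuous in $H^2$, and it is small on $[0,t_0]$. It therefore stays small on $[0,t_1]$ if $t_1$ is close to $t_0$. Then $\ln(\hat c/c')$ yields a solution of \eqref{tsys}--\eqref{tbc} with finite norms on $(0,t_1)$, and the previous argument applies.
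\end{proof}

\section{Appendix}
We prove Lemma \ref{flat}. The columns of $K$ are divergence free. Hence, for a vector field $a$ on $\Om_t$,
\begin{equation}\label{piola}
J(\na\cdot a)\circ\theta=\na\cdot\big(K(a\circ\theta)\big).
\end{equation}
Also $K^Te_3=N$ on $\G$ and $K^Te_3=e_3$ on $S_B$. So incompressibility and the Dirichlet conditions become \eqref{ess}, and $\eta_t=u\cdot N$ becomes $\eta_t=v_3$.

In either formulation, therefore, $\psi_t\in L^\infty H^2\cap L^2H^3$, and the map $(x,y,t)\mapsto(\theta,t)$ is bi-Lipschitz. For a function $g$ on the moving domain, the chain rule gives
\begin{equation}\label{chain}
J(g_t+u\cdot\na g)\circ\theta=J\pa_t(g\circ\theta)+(v-\psi_te_3)\cdot\na(g\circ\theta).
\end{equation}
In terms of $W=(u,m/\ka,\tilde c)$, the evolution equations in \eqref{tsys} read
\begin{equation}\label{W}
W_t+u\cdot\na W-\dv\Sigma+\bar\na p=s,\qquad
\Sigma=\begin{pmatrix}\DD u\\\na W_4+W_4\na W_5\\\na W_5\end{pmatrix},\qquad
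s=\begin{pmatrix}-\ka W_4\na\Phi\\0\\\ka W_4-|\na W_5|^2\end{pmatrix}.
\end{equation}
If \eqref{W} holds, then $(W_t+u\cdot\na W)\circ\theta\in L^2H^1$ by \eqref{equiv}. Since $W\circ\theta=MU$, \eqref{chain} then gives $U_t\in L^2H^1$.

Compose \eqref{W} with $\theta$ and multiply by the invertible matrix $JM^T$. As $JK^{-T}=(d\theta)^T$, the pressure term becomes exactly $\bar\na q$. Put $\hat\Sigma=(\Sigma\circ\theta)K^T$. By \eqref{piola},
\[
JM^T(\dv\Sigma)\circ\theta=M^T\dv\hat\Sigma=\dv(M^T\hat\Sigma)-\sum_{j=1}^3(\pa_jM)^T\hat\Sigma e_j.
\]
To account for the nonlinear part of the curvature, let
\[
\nu=\frac{\na_0\psi}{\sqrt{1+|\na_0\psi|^2}}-\na_0\psi,
\]
and let $R$ be the $5\times3$ matrix whose third row is $\sigma(\pa_3\nu,-\na_0\cdot\nu)$ and whose other rows vanish. Then $\dv R=0$. So \eqref{W} is equivalent to \eqref{eq} with $G=JM^TM$ and
\begin{align}
T&=M^T\hat\Sigma+R,\label{T}\\
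f&=JM^T(s\circ\theta)-JM^TM_tU-M^T\big((v-\psi_te_3)\cdot\na\big)(MU)-\sum_{j=1}^3(\pa_jM)^T\hat\Sigma e_j.\label{f}
\end{align}

On $S_B$ we have $T_{53}=(\pa_3\tilde c)\circ\theta$. On $\G$ we have $\ka T_{43}=((\na m+m\na\tilde c)\circ\theta)\cdot N$ and
\[
(T_{13},T_{23},T_{33})=K^{-T}\big((\DD u)\circ\theta\big)N-\sigma(\na_0\cdot\nu)e_3.
\]
Since $K^{-T}N=e_3$, multiplication by $K^{-T}$ turns the stress condition in \eqref{tbc} into
\[
qe_3-(T_{13},T_{23},T_{33})=(\gamma\eta-\sigma\Delta_0\eta)e_3.
\]
The remaining boundary conditions are thus equivalent to \eqref{nat} and \eqref{nor}. The same formulas show that $(\DD u)N$ is parallel to $N$ exactly when $T_{13}=T_{23}=0$. At $t=0$ they give the assertion about \eqref{comp}.

Finally we verify \eqref{str}. The matrices $M$, $K$ and $d\theta$ are smooth functions of $\na\psi$, and
\[
\pa_j(MU)=M\pa_jU+(\pa_jM)U,\qquad(\na W)\circ\theta=\na(MU)(d\theta)^{-1}.
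\]
Hence each of
\begin{equation}\label{list}
U,\quad v-\psi_te_3,\quad M_t,\quad\pa_jM,\quad\pa_j(MU),\quad(\na W)\circ\theta,\quad\hat\Sigma,\quad R
\end{equation}
is linear in $Z$ with coefficients that are smooth functions of $Y$. Here the factor $U$ in $(\pa_jM)U$, and the undifferentiated factor $w$ in $\hat\Sigma$, are counted among the coefficients. If we set $Y=0$ in the coefficients, then $(\na W)\circ\theta$ reduces to $\na U$, $R$ reduces to $0$, and $T$ reduces to $SU$. Thus $F=T-SU=A(Y)Z$ with $A(0)=0$. The terms of \eqref{f} which contain $\ka$ add up to $\ka w\,\Xi$. Every other term is a product of two quantities from \eqref{list} and a smooth function of $Y$, so their sum has the form $B(Y)[Z,Z]$.\hfill$\Box$

\end{document}
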